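\documentclass[11pt]{amsart}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\SK}{\mathrm{SK}}
\newcommand{\Mfd}{\mathrm{Mfd}^{\partial}_n}
\newcommand{\Gr}{\mathrm{Gr}(\mathcal M_n^{\partial})}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\C}{\mathcal C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\lp}[1]{\langle #1\rangle}

\title[Cut and paste groups from a wedge of circles]{Cut and paste groups of manifolds\\ from a wedge of circles}
\author{Claude}
\date{Autonomous unpublished manuscript}

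\begin{document}

\begin{abstract}
Hoekzema, Merling, Murray, Rovi and Semikina built a $K$-theory space of manifolds
whose group of components is the cut and paste group $\SK_n^\partial$, and lifted the
Euler characteristic to a map from this space to $K(\Z)$. We give short proofs of both
results. The main point is that the horizontal and vertical nerves of a category with
squares together form, up to homotopy, a wedge of circles indexed by the objects, to
which each square attaches one $2$-cell.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two polyhedra are scissors congruent when they can be assembled from the same finite
collection of polyhedral pieces. Karras, Kreck, Neumann and Ossa \cite{KKNO} studied a
parallel notion for closed manifolds, in which a manifold is taken apart along a
hypersurface and put back together with a different gluing map. The universal additive
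invariant of this operation takes values in their group $\SK_n$.

Zakharevich \cite{Zak} and Campbell \cite{Cam} showed that groups of this kind, for
polytopes and for varieties, are the lowest homotopy groups of $K$-theory spectra.
Hoekzema, Merling, Murray, Rovi and Semikina \cite{HMMRS} brought manifolds into this
picture. They defined a cut and paste group $\SK_n^\partial$ for manifolds with boundary
and a category with squares $\Mfd$, and they proved the following.

\begin{introthm}\label{thmA}
For every $n\geq 0$, the group $K_0^\square(\Mfd)=\pi_0K^\square(\Mfd)$ is isomorphic to
$\SK_n^\partial$.
\end{introthm}

Their proof compares two lists of relations, after quoting a presentation of
$K_0^\square$ due to Campbell and Zakharevich. That presentation was later proved by
Campbell, Kuijper, Merling and Zakharevich \cite[Theorem 3.1]{CKMZ}. The argument there
begins with generators indexed by distinguished squares, which are the edges of the
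diagonal of a bisimplicial set. It cuts these down to generators indexed by objects, and
obtains $K_0^\square$ at first only as a quotient of the expected group.

We prove Theorem~\ref{thmA} from the definitions, without passing to the diagonal. The
bisimplicial set has two contractible subcomplexes, one horizontal and one vertical,
which meet exactly in the vertices. Their union is therefore a wedge of circles up to
homotopy, and the only other $2$-cells are the distinguished squares. This gives the
generators and a complete set of relations in one step. What is left is to observe that
the square relations and the cut and paste relations are each equivalent to the formula
\[
[P\cup_\Sigma Q]=[P]+[Q]-[\Sigma\times I].
\]
The two geometric devices needed for this, overlapping two pieces in a collar and
exchanging two copies of a hypersurface, both come from \cite[Section 4]{HMMRS}. Here they
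are applied to one and the same configuration, and the exchange is needed only for collars.

The same circles make it easy to treat the second theorem of \cite{HMMRS}.

\begin{introthm}\label{thmB}
Singular chains induce a map of $K$-theory spaces $K^\square(\Mfd)\to K(\Z)$ which on
$\pi_0$ sends the class of a manifold to its Euler characteristic.
\end{introthm}

The original construction makes chain complexes into a category with squares, and then
invokes the equivalence between Thomason's construction and the $S_\bullet$-construction.
We need neither step, because relative chains map directly to the
$S_\bullet$-construction. Recording a filtration by its subquotients is Waldhausen's idea
\cite[\S1.3]{Wal}; for related maps from manifolds to $A$-theory, see \cite{BM,MRS}.

Section~\ref{sec:SK} recalls $\SK_n^\partial$ and presents it by the formula above.
Section~\ref{sec:squares} computes the fundamental group attached to a category with
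squares. Theorem~\ref{thmA} is proved in Section~\ref{sec:mfd} and Theorem~\ref{thmB} in
Section~\ref{sec:euler}.

\subsection*{Conventions}
A manifold is a smooth compact oriented $n$-manifold, possibly empty and possibly with
boundary. Embeddings and diffeomorphisms between manifolds preserve orientation. We write
$I=[0,1]$. Reflecting $I$ shows that the diffeomorphism class of a cylinder
$\Sigma\times I$ does not depend on how its components are oriented. Paths are composed from
left to right. Categories are made small in the usual way, by bounding the size of their
objects.

\section{Cut and paste groups for manifolds with boundary}\label{sec:SK}

\subsection{The group $\SK_n^\partial$}
Let $\Gr$ be the abelian group generated by the diffeomorphism classes $[M]$ of manifolds,
subject to $[M\sqcup N]=[M]+[N]$. Suppose that $\Sigma\subseteq\partial P$ and
$\Sigma'\subseteq\partial Q$ are unions of boundary components of manifolds $P$ and $Q$. An
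orientation reversing diffeomorphism $\phi\colon\Sigma\to\Sigma'$ determines a glued
manifold $P\cup_\phi Q$. We write $P\cup_\Sigma Q$ when $\phi$ is understood.

\begin{definition}[\cite{HMMRS}]\label{def:SK}
The group $\SK_n^\partial$ is the quotient of $\Gr$ by the relations
$[P\cup_\phi Q]=[P\cup_\psi Q]$, for all $P$, $Q$ and $\phi,\psi\colon\Sigma\to\Sigma'$ as
above.
\end{definition}

(In \cite{HMMRS} the second piece is written with its orientation reversed, so that
the gluing maps preserve orientation.)

\subsection{The gluing formula}
By the \emph{gluing formula} we mean the family of relations
\begin{equation}\label{eq:glue}
[P\cup_\Sigma Q]=[P]+[Q]-[\Sigma\times I].
\end{equation}
Given $D=P\cup_\Sigma Q$, choose thin closed collars $P'\subseteq P$ and $Q'\subseteq Q$ of
$\Sigma$, and consider the following submanifolds of $D$:
\begin{equation}\label{eq:collars}
A=P'\cup Q'\cong\Sigma\times I,\qquad B=P\cup Q'\cong P,\qquad C=P'\cup Q\cong Q.
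\end{equation}
In these terms \eqref{eq:glue} reads $[A]+[D]=[B]+[C]$.

\begin{lemma}\label{lem:SK}
The group $\SK_n^\partial$ is the quotient of $\Gr$ by the gluing formula.
\end{lemma}

\begin{proof}
The right side of \eqref{eq:glue} does not involve the gluing map, so the formula implies
the relations of Definition~\ref{def:SK}. Conversely, glue $P\sqcup P'$ to $Q\sqcup Q'$ along
$\Sigma\sqcup\Sigma$. Matching the two copies of $\Sigma$ in order gives $D\sqcup A$, and
matching them crosswise gives $B\sqcup C$. So $[A]+[D]=[B]+[C]$ in $\SK_n^\partial$.
\end{proof}

\section{$K$-theory of categories with squares}\label{sec:squares}

\subsection{The construction}
We recall only as much of the framework of \cite{HMMRS,CKMZ} as we use. Let $\C$ be a
category with two subcategories containing all objects, whose morphisms are called
\emph{horizontal} and \emph{vertical}, and with an object $O$ that is initial in both
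subcategories. We are also given a class of \emph{distinguished} commutative squares
\begin{equation}\label{eq:square}
\begin{tikzcd}
A\arrow[r]\arrow[d] & B\arrow[d]\\
C\arrow[r] & D
\end{tikzcd}
\end{equation}
with horizontal rows and vertical columns. This class is closed under composition in both
directions, and contains the squares in which two opposite sides are identities.

Let $T_p\C$ be the category whose objects are strings $A_0\to\dots\to A_p$ of horizontal
morphisms, and whose morphisms are ladders of distinguished squares. These form a simplicial
category, and one defines
\[
X=|N_\bullet T_\bullet\C|,\qquad K^\square(\C)=\Omega_OX,\qquad K_0^\square(\C)=\pi_1(X,O).
\]
A $(p,q)$-simplex of $N_\bullet T_\bullet\C$ is a grid of distinguished squares of width $p$
and height $q$. The usual ways of realizing a bisimplicial set give homeomorphic spaces
\cite[\S1]{Qui}. We use the one that makes $X$ a CW complex with a cell
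$\Delta^p\times\Delta^q$ for each grid that is degenerate in neither direction. Horizontal
and vertical edges are different cells, even if they come from the same morphism of $\C$.

\subsection{The fundamental group}
For an object $M$, let $h_M$ and $v_M$ be the horizontal and the vertical edge from $O$ to
$M$, and put
\[
\lp M=h_Mv_M^{-1}\in\pi_1(X,O).
\]
The paths $h_O$ and $v_O$ are constant.

\begin{prop}\label{prop:pi1}
The group $K_0^\square(\C)$ has a presentation with generators $\lp M$ for the objects $M$
of $\C$, the relation $\lp O=1$, and the relation
\[
\lp B\lp D^{-1}\lp C\lp A^{-1}=1
\]
for each distinguished square \eqref{eq:square}.
\end{prop}

\begin{proof}
Let $H$ and $V$ be the subcomplexes of $X$ formed by the cells with $q=0$ and with $p=0$.
Each is the classifying space of a category with an initial object, hence contractible, and
$H\cap V$ is the set of vertices. The edges $h_M$ form a tree in $H$ containing every
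vertex. Being a contractible subcomplex of a contractible complex, this tree is a strong
deformation retract of $H$ \cite[Theorem 4.5]{Hat}. In the same way $V$ retracts onto the tree
formed by the $v_M$. Both deformations fix $H\cap V$, so together they retract $H\cup V$ onto
a wedge of circles $h_Mv_M^{-1}$, one for each $M\neq O$.

The remaining cells have $p,q\geq1$. Those of dimension $2$ are the nondegenerate
distinguished squares, and the others do not affect $\pi_1$. A path in $H$ or in $V$ is
determined up to homotopy by its endpoints, so the cell \eqref{eq:square} is attached along
\[
(h_A^{-1}h_B)\,(v_B^{-1}v_D)\,(h_D^{-1}h_C)\,(v_C^{-1}v_A).
\]
Moving this loop to $O$ along $h_A$ gives $\lp B\lp D^{-1}\lp C\lp A^{-1}$. For a
degenerate square this word is trivial, so such squares may be included as well.
\end{proof}

This is the form of \cite[Theorem 3.1]{CKMZ} in which the group is not required to be
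abelian; a version of it is noted in a remark following that theorem.

\section{The $K$-theory space of manifolds}\label{sec:mfd}

\subsection{Squares of manifolds}
An \emph{$\SK$-embedding} $A\to B$ is an embedding of manifolds that sends each component
of $\partial A$ either onto a component of $\partial B$ or into $B\setminus\partial B$. (The
definition in \cite{HMMRS} also asks that $\partial A$ have trivial normal bundle. This is
automatic, since the direction pointing into $A$ trivializes it.)

\begin{definition}[\cite{HMMRS}]\label{def:mfd}
Let $\Mfd$ be the category of manifolds and smooth maps, with $O=\emptyset$, and with the
$\SK$-embeddings as both the horizontal and the vertical morphisms. A commutative square
\eqref{eq:square} of $\SK$-embeddings is distinguished if, after its corners are identified
with their images in $D$,
\[
D=B\cup C\qquad\text{and}\qquad A=B\cap C.
\]
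\end{definition}

These are the pushout squares; see Remark~\ref{rem:pushout}. The condition is symmetric in
$B$ and $C$ and is equivalent to $B\setminus A=D\setminus C$, so distinguished squares compose
in both directions.

\begin{lemma}\label{lem:complement}
In a distinguished square we have $B=A\cup_\Sigma W$ and $D=C\cup_\Sigma W$, with the same $W$
and the same $\Sigma$. Moreover, the interiors of $B$ and $C$ as subspaces of $D$ cover $D$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the union of the components of $\partial A$ that lie in
$B\setminus\partial B$. Near a point of $\Sigma$, the subset $A\subseteq B$ is a half-space, and
$A$ is a neighborhood in $B$ of each of its other points. So the closure $W$ of $B\setminus A$
is a manifold, $W\cap A=\Sigma$, and $B=A\cup_\Sigma W$. The same reasoning applies to
$C\subseteq D$. It produces the same $W$ because $D\setminus C=B\setminus A$, and the same
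$\Sigma$ because $W\subseteq B$ gives $W\cap C=W\cap A$.

Finally, the open set $(D\setminus C)\cup(B\setminus\partial B)$ lies in $B$ and contains $W$,
while the open set $D\setminus W$ lies in $C$.
\end{proof}

\begin{rem}\label{rem:pushout}
Definition~\ref{def:mfd} says that the square is a pushout of spaces. It is equivalent to
ask for a pushout with respect to smooth maps. In one direction, smooth maps on $B$ and $C$
that agree on $A$ glue, because the interiors cover. In the other, a bump function at a
point outside $B\cup C$ would violate uniqueness in the universal property. If there were a
point of $(B\cap C)\setminus A$, a bump function on $B$ at that point vanishing on $A$,
together with the zero function on $C$, would violate existence. Here we regard bump
functions as maps to the $n$-disk; for $n=0$ the claim is about finite sets and is clear.
\end{rem}

\subsection{The group $K_0^\square(\Mfd)$}

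\begin{proof}[Proof of Theorem~\ref{thmA}]
Apply Proposition~\ref{prop:pi1}. If $D\cong B\sqcup C$, the distinguished square with
$A=\emptyset$ and its transpose give
\[
\lp C\lp B=\lp D=\lp B\lp C.
\]
Hence the group is abelian and $\lp{-}$ is additive. Taking $C=\emptyset$ shows that $\lp{-}$ is
invariant under diffeomorphism. So $[M]\mapsto\lp M$ identifies $K_0^\square(\Mfd)$ with the
quotient of $\Gr$ by the relations $[A]+[D]=[B]+[C]$, one for each distinguished square.

By Lemma~\ref{lem:SK}, it remains to see that these relations are equivalent to the gluing
formula. They imply it, because the inclusions among the manifolds \eqref{eq:collars} and
$D=P\cup_\Sigma Q$ form a distinguished square. Conversely, for any distinguished square,
Lemma~\ref{lem:complement} and the gluing formula give
\[
[B]-[A]=[W]-[\Sigma\times I]=[D]-[C].\qedhere
\]
\end{proof}

\section{The derived Euler characteristic}\label{sec:euler}

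\subsection{A model for $K(\Z)$}
Let $\Ch$ be the Waldhausen category of chain complexes of abelian groups with finitely
generated total homology. Its cofibrations are the injections and its weak equivalences are
the quasi-isomorphisms. An object of $wS_p\Ch$ is a functor $(i\leq j)\mapsto E_{ij}$ from the
arrow category of $[p]$ to $\Ch$ such that $E_{ii}=0$ and the sequences
\[
0\to E_{ij}\to E_{ik}\to E_{jk}\to0\qquad(i\leq j\leq k)
\]
are exact. The morphisms are the objectwise quasi-isomorphisms.

Like \cite{HMMRS}, we use the following standard description of $K(\Z)$
\cite[II.9.2.2, V.2.2, V.2.7.2, V.3.3]{Wei}. Placing finitely generated projective modules
in degree zero gives an equivalence
\[
K(\Z)\simeq\Omega|wS_\bullet\Ch|,
\]
under which the loop defined by a complex $E\in S_1\Ch$ represents
$\sum_i(-1)^i\operatorname{rank}H_i(E)$ in $K_0(\Z)=\Z$.

\subsection{Relative chains}

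\begin{proof}[Proof of Theorem~\ref{thmB}]
To a string $A_0\to\dots\to A_p$ of $\SK$-embeddings, assign the relative singular chain
complexes
\[
E_{ij}=C_*(A_j,A_i)=\operatorname{coker}\big(C_*(A_i)\to C_*(A_j)\big),
\]
using one fixed zero complex whenever the cokernel vanishes. They lie in $\Ch$ because the
manifolds are compact, and the short exact sequences of triples make them an object of
$wS_p\Ch$.

A morphism in $T_p\Mfd$ gives a distinguished square with rows $A_i\to A_j$ and
$A_i'\to A_j'$ for each $i\leq j$. By Lemma~\ref{lem:complement}, the interiors of $A_j$ and $A_i'$
cover $A_j'$, and $A_j\cap A_i'=A_i$. By excision \cite[Theorem 2.20]{Hat}, the map
$C_*(A_j,A_i)\to C_*(A_j',A_i')$ is a quasi-isomorphism. The assignment commutes with reindexing
along any monotone map $[p']\to[p]$, so it is a simplicial functor
\[
T_\bullet\Mfd\longrightarrow wS_\bullet\Ch.
\]
Realizing and taking loops gives the map $K^\square(\Mfd)\to K(\Z)$.

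Since $wS_0\Ch$ is a point, $v_M$ goes to the constant path. The edge $h_M$ goes to the loop
defined by $C_*(M,\emptyset)=C_*(M)$. Therefore $\lp M=h_Mv_M^{-1}$ is sent to $\chi(M)$.
\end{proof}

\begin{rem}
Up to homotopy this is the map of \cite{HMMRS}. That map is obtained from singular chains
and the equivalences $wT_\bullet\Ch\leftarrow wT^+_\bullet\Ch\to wS_\bullet\Ch$ of
\cite[\S1.3]{Wal}, where an object of $wT^+_\bullet\Ch$ is a string of cofibrations with chosen
subquotients. Relative chains supply these choices. They lift the singular chain functor to
$wT^+_\bullet\Ch$, and the projection of this lift to $wS_\bullet\Ch$ is the functor above.
\end{rem}

\begin{thebibliography}{HMMRS}

\bibitem[BM]{BM}
M.~B\"okstedt and I.~Madsen, \emph{The cobordism category and Waldhausen's $K$-theory},
Contemp. Math. \textbf{617} (2014), 39--80.

\bibitem[Cam]{Cam}
J.~A. Campbell, \emph{The $K$-theory spectrum of varieties},
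Trans. Amer. Math. Soc. \textbf{371} (2019), 7845--7884.

\bibitem[CKMZ]{CKMZ}
J.~Campbell, J.~Kuijper, M.~Merling and I.~Zakharevich,
\emph{Algebraic $K$-theory for squares categories},
Ann. K-Theory \textbf{11} (2026), no.~1; arXiv:2310.02852.

\bibitem[Hat]{Hat}
A.~Hatcher, \emph{Algebraic topology}, Cambridge University Press, 2002.

\bibitem[HMMRS]{HMMRS}
R.~S. Hoekzema, M.~Merling, L.~Murray, C.~Rovi and J.~Semikina,
\emph{Cut and paste invariants of manifolds via algebraic $K$-theory},
Topology Appl. \textbf{316} (2022); arXiv:2001.00176.

\bibitem[KKNO]{KKNO}
U.~Karras, M.~Kreck, W.~D. Neumann and E.~Ossa,
\emph{Cutting and pasting of manifolds; $\SK$-groups}, Publish or Perish, 1973.

\bibitem[MRS]{MRS}
M.~Merling, G.~Raptis and J.~Semikina,
\emph{Parametrized scissors congruence $K$-theory of manifolds and cobordism categories},
arXiv:2504.01810.

\bibitem[Qui]{Qui}
D.~Quillen, \emph{Higher algebraic $K$-theory.~I},
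Lecture Notes in Math. \textbf{341}, Springer, 1973, 85--147.

\bibitem[Wal]{Wal}
F.~Waldhausen, \emph{Algebraic $K$-theory of spaces},
Lecture Notes in Math. \textbf{1126}, Springer, 1985, 318--419.

\bibitem[Wei]{Wei}
C.~A. Weibel, \emph{The $K$-book: an introduction to algebraic $K$-theory},
Graduate Studies in Mathematics \textbf{145}, Amer. Math. Soc., 2013.

\bibitem[Zak]{Zak}
I.~Zakharevich, \emph{The $K$-theory of assemblers},
Adv. Math. \textbf{304} (2017), 1176--1218.

\end{thebibliography}

\end{document}
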